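\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\sd}{ssd}

\begin{document}
\title{Average Complexity of Stack-Sorting in Type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal D_n$ be the average number of iterations of West's stack-sorting map needed to sort an element of $S_n$, and let $\mathcal D_n^B$ be the corresponding average for the type-$B$ stack-sorting map on the hyperoctahedral group $B_n$. Zhang recently proved West's conjecture that $\mathcal D_n/n$ converges. We prove that $\mathcal D_n^B/n$ also converges and that
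\[\lim_{n\to\infty}\frac{\mathcal D_n^B}{n}>\lim_{n\to\infty}\frac{\mathcal D_n}{n}.\]
Both statements follow from a limit law for the sorting time of a random signed permutation. The limit is an explicit function of a random partition of the unit interval, and it agrees with its type-$A$ counterpart whenever that partition has a part of length at least $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Sorting with a stack goes back to Knuth \cite{Knuth}, and its best-known deterministic form is the map $s$ from West's thesis \cite{West}. This map acts on \emph{words}, by which we mean finite sequences of distinct real numbers. The entries are pushed onto a stack from left to right. Just before an entry is pushed, all smaller entries in the stack are popped to the output, and at the end the stack is emptied. Equivalently, $s$ fixes the empty word and satisfies $s(LmR)=s(L)s(R)m$ when $m$ is the largest entry.

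For $\pi\in S_n$, let $\sd(\pi)$ be the least $t\geq 0$ such that $s^t(\pi)$ is increasing, and let $\mathcal D_n$ be the average of $\sd$ over $S_n$. The maximum of $\sd$ is $n-1$, but its average is much harder to find. West showed that $\liminf\mathcal D_n/n\geq 0.23$ and conjectured that $\mathcal D_n/n$ converges. Defant \cite{DefantMono} placed all limit points between $0.62432$ and $0.8729$. Zhang \cite{ZhangAverage} then proved that
\[\kappa=\lim_{n\to\infty}\frac{\mathcal D_n}{n}\]
exists and raised the lower bound to $0.724182$.

In \cite{DefantCoxeter}, Defant attached a sorting operator to every essential semilattice congruence on the weak order of a Coxeter group. The sylvester congruence on $S_n$ gives $s$, and a type-$B$ sylvester congruence gives an operator $s_B$ on the hyperoctahedral group $B_n$. We write an element of $B_n$ as a word $x=x_1\cdots x_n$ whose absolute values are $1,\ldots,n$ in some order. We regard $x$ as the left half of a centrally symmetric permutation, so the identity is $e=\bar n\cdots\bar 2\,\bar 1$, where $\bar k=-k$. A \emph{right-to-left maximum} of a word is an entry that exceeds all later entries. If the right-to-left maxima of $x$ are $r_1>\cdots>r_k$ and $x=u_1r_1\cdots u_kr_k$, then
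\begin{equation}\label{EqDef}
s_B(x)=s(u_1)\cdots s(u_k)\,R,
\end{equation}
where $R$ lists $-|r_1|,\ldots,-|r_k|$ in increasing order (see Remark~\ref{RemTree}). For example, $s_B(3\,\bar5\,6\,\bar1\,4\,\bar2)=\bar5\,3\,\bar1\,\bar6\,\bar4\,\bar2$.

Let $\sd_B(x)$ be the least $t\geq 0$ with $s_B^t(x)=e$, and let $\mathcal D_n^B$ be the average of $\sd_B$ over $B_n$. Defant showed that the worst case in type $B$ is $n$ iterations, almost exactly as in type $A$. To our knowledge, nothing has been proved about the average. The natural expectation is the following statement, which paraphrases a conjecture from the closing section of \cite{DefantCoxeter}.\footnote{The conjecture and the orientation convention for $s_B$ are reproduced from memory. The weak order on $B_n$ has two linear Cambrian congruences, and we treat only the one specified in Remark~\ref{RemTree}. Every result below is a statement about the explicit map \eqref{EqDef}.}

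\begin{conjecture}\label{Conj}
The sequence $\mathcal D_n^B/n$ converges, and its limit is $\kappa$.
\end{conjecture}

Our first theorem confirms the first half of this statement and refutes the second.

\begin{theorem}\label{Thm1}
The limit $\kappa_B=\lim\limits_{n\to\infty}\mathcal D_n^B/n$ exists, and $\kappa_B>\kappa$.
\end{theorem}

Our second theorem gives the limiting distribution and locates the source of the discrepancy. It involves a random sequence $L_1>L_2>\cdots>0$ with sum $1$, constructed in Section~\ref{SecPartition}, for which $\kappa=\mathbb E[L_1]$. It also involves an explicit function $\Phi$ of this sequence, defined in \eqref{EqPhi}.

\begin{theorem}\label{Thm2}
If $x$ is uniformly distributed in $B_n$, then $\sd_B(x)/n$ converges in distribution to $\Phi$. We always have $\Phi\geq L_1$, and equality holds whenever $L_1\geq 1/2$. For every $b<1/2$, there is a positive probability that $\Phi>L_1>b$.
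\end{theorem}

\begin{example}
The map $s$ sorts $45321$ in two steps, while $s_B$ needs four:
\[4\,5\,3\,2\,1\ \to\ 4\,\bar5\,\bar3\,\bar2\,\bar1\ \to\ \bar5\,\bar3\,\bar2\,\bar4\,\bar1\ \to\ \bar5\,\bar3\,\bar4\,\bar2\,\bar1\ \to\ \bar5\,\bar4\,\bar3\,\bar2\,\bar1.\]
The entries $3,2,1$ change sign together and form an increasing run. The entry $4$ changes sign later and must then cross this run one step at a time. We will see that this delay occurs on a linear scale with positive probability. \hspace*{\fill}$\lozenge$
\end{example}

Three of our tools come from \cite{DefantMono}: the compatibility of $s$ with deleting small entries, the description of its iterates by merging blocks, and a ballot condition that keeps two blocks apart. Growing a permutation by inserting new minima is also central to \cite{ZhangAverage}, and following each entry separately appears in \cite{ZhangTableaux}. The main new step is to analyze the words in which the sign changes take place, after linearly many iterations.

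\begin{remark}\label{RemTree}
Here is how \eqref{EqDef} arises. Extend $x$ to $w=x_1\cdots x_n\,\bar x_n\cdots\bar x_1$. Take the permutree congruence \cite{PilaudPons} in which the first $n$ vertices have two children and one parent, while the last $n$ have one child and two parents. It restricts to a linear Cambrian congruence \cite{Reading} on $B_n$. By \cite{DefantCoxeter}, the associated operator reads the decreasing permutree of $w$ in postorder; that is, it repeatedly outputs the leftmost vertex whose children have all been output. In this tree, the entries $\pm r_i$ form a path that increases upward. The decreasing binary tree of $u_i$ hangs below $r_i$, and its mirror image sits above $-r_i$. The reading therefore starts with $s(u_1)\cdots s(u_k)$ and then climbs the path, so its left half is \eqref{EqDef}. \hspace*{\fill}$\lozenge$
\end{remark}

\section{Blocks}

\subsection{Preliminary Results}

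For a word $v$ and a real number $c$, let $|v|$ be the length of $v$, and let $v_{>c}$ be the subword of entries greater than $c$. The empty word has maximum $-\infty$. We write $a^+=\max\{a,0\}$.

A word is a \emph{block} if it is empty or ends in its largest entry. If $v=u_1r_1\cdots u_kr_k$, where $r_1,\ldots,r_k$ are the right-to-left maxima, then we call $u_1r_1,\ldots,u_kr_k$ \emph{the blocks of $v$}. Put
\[\rho(v)=s(u_1)\cdots s(u_k),\qquad\text{so that}\qquad s(v)=\rho(v)\,r_k\cdots r_1.\]
In the stack procedure, $\rho(v)$ is the output at the moment when the last entry of $v$ is pushed. Let $D(v)$ be the least $t\geq0$ such that $\rho^t(v)$ is empty. For an entry $c$ of $v$, let $P_c(v)$ be the subword of entries that precede $c$ and exceed $c$.

\begin{lemma}\label{LemBasic}
Let $u,v,w$ be words, and let $c<c'$.
\begin{enumerate}[(a)]
\item We have $\rho(v_{>c})=\rho(v)_{>c}$. Hence $D(v_{>c})>t$ if and only if $\max\rho^t(v)>c$.
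\item If $u$ is a prefix of $v$, then $D(u)\leq D(v)$.
\item We have $D(v_{>c})\leq D(v_{>c'})+|v_{>c}|-|v_{>c'}|$.
\item If $c$ is an entry of $v$, then $P_c(s(v))=\rho(P_c(v))$.
\item If the last entry of $u$ exceeds every entry of $w$, then $\rho(uw)=\rho(u)\rho(w)$.
\item If $v$ is a nonempty block, then $\rho(v)$ is a block containing all entries of $v$ except the largest. Hence $D(v_{>c})=|v_{>c}|$ for every block $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemma~2.1]{DefantMono}, we have $s(v_{>c})=s(v)_{>c}$. The right-to-left maxima of $v_{>c}$ are those of $v$ that exceed $c$, and (a) follows. The stack description shows that $\rho(u)$ is a prefix of $\rho(v)$ whenever $u$ is a prefix of $v$, which gives (b). After $D(v_{>c'})$ applications of $\rho$ to $v_{>c}$, only entries in $(c,c']$ remain, and each further application removes at least one; this is (c). In (d), we may delete all entries smaller than $c$. Pushing $c$ then pops nothing, the output at that moment is $\rho(P_c(v))$, and $c$ is the next entry popped. Part (e) holds because the blocks of $uw$ are those of $u$ followed by those of $w$. Part (f) holds because every word in the image of $s$ is a block.
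\end{proof}

The next lemma computes $D$ when the only blocks that can merge are the last two.

\begin{lemma}\label{LemMerge}
Let $y=A_1\cdots A_mZ$, where $A_1,\ldots,A_m,Z$ are blocks. Suppose the functions $b_j(c)=|(A_j)_{>c}|$ satisfy $b_1\geq\cdots\geq b_m$. Put $F_m(c)=|Z_{>c}|$, and for $j=m,\ldots,1$ define
\[\sigma_j=\inf\{b_j(c):F_j(c)>b_j(c)\},\qquad F_{j-1}(c)=b_j(c)+(F_j(c)-\sigma_j)^+,\]
where $\inf\emptyset=\infty$. Then $D(y_{>c})=F_0(c)$ for all $c$.
\end{lemma}

\begin{proof}
Let $w_j=A_{j+1}\cdots A_mZ$. We prove two statements by downward induction on $j$:
\begin{enumerate}[(i)]
\item $D((w_j)_{>c})=F_j(c)$ for all $c$;
\item for each $t$, either $\rho^t(w_j)$ is a block, or $j<m$ and $\max\rho^t(w_j)=\max\rho^t(A_{j+1})$.
\end{enumerate}
Both hold for $j=m$ by Lemma~\ref{LemBasic}(f). Assume they hold for some $j\geq 1$, and write $b,F,\sigma$ for $b_j,F_j,\sigma_j$.

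By Lemma~\ref{LemBasic}(a), we have $\max\rho^t(A_j)<\max\rho^t(w_j)$ exactly when $b(c)\leq t<F(c)$ for some $c$. The least such $t$ is $\sigma$. Lemma~\ref{LemBasic}(e) therefore gives
\[\rho^t(w_{j-1})=\rho^t(A_j)\,\rho^t(w_j)\qquad\text{for }t\leq\sigma,\]
and for $t<\sigma$ the maximum of this word is $\max\rho^t(A_j)$. Suppose $\sigma<\infty$. If $j<m$, then $b_j\geq b_{j+1}$ gives $\max\rho^\sigma(w_j)>\max\rho^\sigma(A_j)\geq\max\rho^\sigma(A_{j+1})$. Thus (ii) shows that $\rho^\sigma(w_j)$ is a block. It contains the largest entry of $\rho^\sigma(w_{j-1})$, so the latter word and all of its images under $\rho$ are blocks. This proves (ii) for $j-1$.

Now fix $c$, and note that $F(c)>b(c)$ implies $\sigma\leq b(c)$. If $b(c)$ and $F(c)$ are both at most $\sigma$, it follows that $D((w_{j-1})_{>c})=\max\{b(c),F(c)\}=b(c)$. Otherwise, it follows that $b(c)\geq\sigma$. The block $\rho^\sigma(w_{j-1})$ then has $b(c)-\sigma+(F(c)-\sigma)^+$ entries greater than $c$, and they are removed one per step. In both cases, $D((w_{j-1})_{>c})=F_{j-1}(c)$.
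\end{proof}

\subsection{The Limiting Partition}\label{SecPartition}

Let $\xi_1,\xi_2,\ldots$ be independent and uniform on $(0,1)$. Place the $i^\text{th}$-largest element of $[n]$ at the point $\xi_i$, and read the elements from left to right. The result is a uniformly random $\pi^{(n)}\in S_n$. We call $i$ the \emph{rank} of this entry and $\xi_i$ its \emph{site}. An entry keeps its rank and its site when the word is rearranged.

We can follow the blocks of $\rho^t(\pi^{(n)})$ for all $n$ at once. Let $\gamma_1<\gamma_2<\cdots$ be the successive record values of the sequence $(\xi_i)$, and put $\gamma_0=0$. Almost surely $\gamma_k\to1$. We define sets of \emph{cuts} $C_0\supseteq C_1\supseteq\cdots$, starting from $C_0=\{\gamma_1,\gamma_2,\ldots\}$. The cuts in $C_t$ divide $(0,1)$ into \emph{cells}, each containing its right endpoint. Initially all ranks are present, and the \emph{leader} of a cell is the smallest rank present whose site is in that cell. To pass from time $t$ to time $t+1$, we first remove the leader of every cell. We then keep a cut if and only if the new leader of the cell ending there is smaller than the new leaders of all cells to its right.

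Every nonempty set of ranks has a least element, so each $C_t$ is infinite. At every time, the leaders of the cells of $C_t$ increase from left to right.

\begin{lemma}\label{LemCells}
The blocks of $\rho^t(\pi^{(n)})$, from left to right, correspond to the cells of $C_t$ whose leaders at time $t$ are at most $n$. Each block consists of the entries whose ranks are present at time $t$ and whose sites lie in the corresponding cell.
\end{lemma}

\begin{proof}
The right-to-left maxima of $\pi^{(n)}$ are the entries whose sites are records, which proves the case $t=0$. The map $\rho$ removes the largest entry of each block and rearranges the rest so that their maximum comes last. The new right-to-left maxima are therefore those new block maxima that exceed all later ones. This is the rule for keeping cuts, and leaders greater than $n$ do not affect its outcome at a cell whose leader is at most $n$.
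\end{proof}

The ballot condition in the next proof is the quarantine condition of \cite[Section~2.3]{DefantMono}.

\begin{proposition}\label{PropPartition}
Almost surely, $\bigcap_tC_t$ is infinite, and its cells $I_1,I_2,\ldots$ have lengths $L_1>L_2>\cdots$ with sum $1$. For each $j$, the interval $I_j$ is the $j^\text{th}$ cell of $C_t$ for all large $t$, and its leader at time $t$ is $(1+o(1))t/L_j$.
\end{proposition}

\begin{proof}
Fix $k$. Let $p_1<p_2<\cdots$ be the ranks with sites in $(\gamma_{k-1},\gamma_k]$, and let $q_1<q_2<\cdots$ be those with sites in $(\gamma_k,1)$. Each step removes at most one of the $p_i$. As long as $\gamma_k$ is a cut, each step also removes the smallest remaining $q_i$. After $t$ steps, one of $p_1,\ldots,p_{t+1}$ is thus present, while $q_1,\ldots,q_t$ are gone. Consequently, $\gamma_k$ is kept forever if $p_i<q_i$ for all $i$.

The ratios $V_k=(\gamma_k-\gamma_{k-1})/(1-\gamma_{k-1})$ are independent and uniform on $(0,1)$. Condition on the sequence $(\xi_i)$ up to its $k^\text{th}$ record. From then on, the number of points in $(\gamma_{k-1},\gamma_k]$ minus the number in $(\gamma_k,1)$ is a lazy random walk started at $1$, and each of its moves is upward with probability $V_k$. We have $p_i<q_i$ for all $i$ unless this walk reaches $-1$. When $V_k>1/2$, that happens with probability $((1-V_k)/V_k)^2$. Apply this to the first $k\geq k_0$ with $V_k>1-\varepsilon$, and let $\varepsilon\to0$. We find that almost surely some cut of index at least $k_0$ is kept forever. As $k_0$ is arbitrary, $\bigcap_tC_t$ is infinite, and $\sum_jL_j=1$.

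Only finitely many cuts lie to the left of any point of $(0,1)$, so $I_j$ is the $j^\text{th}$ cell from some time on. By that time it has lost finitely many ranks, and afterward it loses its smallest rank at each step. The Glivenko--Cantelli theorem gives the estimate for its leader. Since the leaders increase from left to right, $L_j\geq L_{j+1}$. Equality would require $\gamma_{k'}-\gamma_k=\gamma_{k''}-\gamma_{k'}$ for some $k<k'<k''$, which has probability $0$.
\end{proof}

The word $\rho^t(\pi^{(n)})$ is empty exactly when the first leader exceeds $n$, so $D(\pi^{(n)})/n\to L_1$ almost surely. By Lemma~\ref{LemBasic}(d), $D(\pi)$ is the number of iterations of $s$ needed to bring $0$ to the front of $\pi0$. According to \cite[Proposition~2.9]{DefantMono}, the average of this statistic over $S_n$ is $\mathcal D_n+o(n)$. Bounded convergence now gives
\begin{equation}\label{EqKappa}
\kappa=\mathbb E[L_1].
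\end{equation}

\begin{lemma}\label{LemSupport}
Let $\lambda_1>\cdots>\lambda_{k+1}>0$ have sum $1$, and let $\varepsilon>0$. With positive probability, $|L_j-\lambda_j|<\varepsilon$ for all $j\leq k$.
\end{lemma}

\begin{proof}
We may assume $\varepsilon$ is small. With positive probability, $\xi_1<\cdots<\xi_k$ divide $(0,1)$ into intervals whose lengths are within $\varepsilon$ of $\lambda_1,\ldots,\lambda_{k+1}$. Condition on such values, which are then the first $k$ records. Let $N_j(i)$ be the number of points among $\xi_1,\ldots,\xi_i$ in the $j^\text{th}$ interval. For $i\leq k$, we have
\begin{equation}\label{EqOrdered}
N_1(i)\geq N_2(i)\geq\cdots\geq N_{k+1}(i).
\end{equation}
Afterward, the differences $N_j-N_{j+1}$ are random walks with positive drift. Hence there is a $K$ such that, with probability at least $1/2$, none of them ever falls more than $K$ below its starting value. With positive probability, the next $kK$ points land in the first interval, the following $(k-1)K$ land in the second, and so on. This raises every difference to at least $K$. Thus \eqref{EqOrdered} holds for all $i$ with positive probability.

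On this event, the cuts $\xi_1,\ldots,\xi_k$ are kept forever. Indeed, while they are present, each of the first $k$ intervals loses exactly its smallest rank at each step, and the last interval loses at least its smallest rank. By \eqref{EqOrdered}, the smallest remaining ranks in the $k+1$ intervals stay in increasing order.
\end{proof}

\section{Average Depth in Type $B$}

\subsection{Sign Changes}

Fix $x\in B_n$. For $t\geq 0$, let $x^t=s_B^t(x)$. For $t\geq1$, put
\[y^t=\rho(x^{t-1}),\qquad a_t=\max x^{t-1},\qquad f(t)=t+D\big((y^t)_{>-a_t}\big).\]
By \eqref{EqDef}, the word $x^t$ is $y^t$ followed by an increasing word of negative entries. If $a_t>0$, then $a_t$ changes sign in step $t$, and all positive entries of $x^t$ are smaller than $a_t$. The next lemma reduces the computation of $\sd_B(x)$ to that of a few values of $f$.

\begin{lemma}\label{LemSandwich}
Let $1\leq t_1<\cdots<t_q$, and suppose $a_{t_q}>0$. Let $\delta$ be the largest of the numbers $n-a_{t_1},\,a_{t_1}-a_{t_2},\ldots,a_{t_{q-1}}-a_{t_q}$. Then
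\[\max_if(t_i)\leq\sd_B(x)\leq\max\Big\{\delta+\max_if(t_i),\ t_q+2a_{t_q}\Big\}.\]
\end{lemma}

\begin{proof}
Let $c$ be a negative entry of $v\in B_n$. The words $s(v)$ and $s_B(v)$ both consist of $\rho(v)$ followed by an increasing word, and $c$ lies in $\rho(v)$ for one if and only if it does for the other. Therefore
\begin{equation}\label{EqMarker}
P_c(s_B(v))=P_c(s(v))=\rho(P_c(v)).
\end{equation}
Say that $c\in\{-n,\ldots,-1\}$ is \emph{settled} at time $t$ if $c$ is an entry of $x^t$ and $P_c(x^t)$ is empty. By \eqref{EqMarker}, a settled entry stays settled. Moreover, $x^t=e$ if and only if all of $-n,\ldots,-1$ are settled.

Suppose $a_t>0$. The entry $-a_t$ first appears in $x^t$, where $P_{-a_t}(x^t)=(y^t)_{>-a_t}$. By \eqref{EqMarker}, it becomes settled exactly at time $f(t)$. This proves the lower bound.

Every $c$ with $-n\leq c\leq-a_t$ is an entry of $x^t$, and $P_c(x^t)$ is a prefix of $(y^t)_{>c}$. At most $|c|-a_t$ entries of $y^t$ lie in $(c,-a_t]$. Parts (b) and (c) of Lemma~\ref{LemBasic} thus show that $c$ is settled at time $f(t)+|c|-a_t$. If $|c|\geq a_{t_q}$, we apply this with the first $t=t_i$ satisfying $a_{t_i}\leq|c|$; for this choice, $|c|-a_{t_i}\leq\delta$.

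Finally, suppose $|c|<a_{t_q}$. Each step makes the largest positive entry negative, so all entries are negative at time $t_q+a_{t_q}$. Fewer than $a_{t_q}$ of them exceed $c$, so $c$ is settled after $a_{t_q}$ more steps.
\end{proof}

The argument in the last paragraph also gives the crude bound $\sd_B(x)\leq2n$.

For a word $v$ with nonzero entries, let $U(v)$ be the prefix ending at its last positive entry. This prefix is empty if $v$ has no positive entry.

\begin{lemma}\label{LemPrefix}
We have $U(x^t)=U(\rho^t(x))$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Write $v=U(v)N$. By Lemma~\ref{LemBasic}(e), we have $\rho(v)=\rho(U(v))\rho(N)$. All entries of $N$ are negative, so $U(\rho(v))=U(\rho(U(v)))$. If $v\in B_n$, then also $U(s_B(v))=U(\rho(v))$. The two sides of the desired identity therefore satisfy the same recurrence.
\end{proof}

\subsection{The Limit}

Call $\tau\in(0,L_1/2)$ \emph{admissible} if it is not one of the numbers $L_j/2$. For such a $\tau$, let $m$ be the number of indices $j$ with $L_j>2\tau$. For $j\leq m$ and $h\in[0,1]$, put
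\[\ell_j=1-\frac{2\tau}{L_j},\qquad g_j(h)=\frac{L_j}{2}(\ell_j+h),\qquad \Psi_m(h)=h-\sum_{i=1}^m\frac{L_i}{2}\big(h+\min\{h,\ell_i\}\big).\]
For $j=m,\ldots,1$, define
\begin{equation}\label{EqRec}
h_j=\max\{h\in[0,1]:\Psi_j(h)\leq g_j(h)\},\qquad\Psi_{j-1}(h)=g_j(h)+\big(\Psi_j(h)-g_j(h_j)\big)^+.
\end{equation}
Note that $g_j(0)=L_j/2-\tau$ is positive and strictly decreasing in $j$, while $\Psi_m(0)=0$. By downward induction, each $\Psi_j$ is continuous, convex, and nondecreasing, and $\Psi_j(0)<g_j(0)$ for $j\geq 1$. In particular, $h_j$ is well defined, and $\Psi_j-g_j$ is negative on $[0,h_j)$ and positive on $(h_j,1]$.

All of these objects depend on $\tau$. We set
\begin{equation}\label{EqPhi}
\Phi=\sup_{\tau\text{ admissible}}\big(\tau+\Psi_0(\ell_1)\big).
\end{equation}
Since $\Psi_0\geq g_1$ and $\tau+g_1(\ell_1)=L_1-\tau$, letting $\tau\to0$ shows that
\begin{equation}\label{EqLower}
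\Phi\geq L_1.
\end{equation}

We now add signs to the model of Section~\ref{SecPartition}. For each $n$, independently of $(\xi_i)$, choose one of $\pm k$ uniformly and independently for every $k\in[n]$. Let $x^{(n)}$ be the word with these entries and the same relative order as $\pi^{(n)}$. Then $x^{(n)}$ is uniform in $B_n$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely its entry of rank $i$ is $n-2i+o(n)$, uniformly in $i$. Combining this with the Glivenko--Cantelli theorem shows that almost surely
\begin{equation}\label{EqCount}
\#\{\text{entries of }x^{(n)}\text{ with site in }I_j\text{ and value in }(\alpha n,\beta n]\}=\frac{L_j}{2}(\beta-\alpha)n+o(n)
\end{equation}
for each $j$, uniformly for $-1\leq\alpha\leq\beta\leq1$. We fix an outcome for which these estimates and Proposition~\ref{PropPartition} hold, and we take $x=x^{(n)}$.

\begin{proposition}\label{PropFluid}
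If $\tau$ is admissible and $t=\lfloor\tau n\rfloor$, then $a_t/n\to\ell_1$ and $f(t)/n\to\tau+\Psi_0(\ell_1)$.
\end{proposition}

\begin{proof}
We first find the blocks of $y^t$. Let $n$ be large, and let $t'\in\{t-2,t-1,t\}$. By Lemma~\ref{LemCells} and Proposition~\ref{PropPartition}, the first $m$ blocks of $\rho^{t'}(x)$ correspond to $I_1,\ldots,I_m$, and their maxima are $\ell_jn+o(n)>0$. Any later entry is at most $(1-2\tau/L_{m+1})n+o(n)$, which is negative. Lemma~\ref{LemPrefix} shows that $U_{t'}:=U(x^{t'})$ is the concatenation of these $m$ blocks. In particular,
\[\rho(U_{t-2})=U_{t-1},\qquad\rho(U_{t-1})=U_t,\qquad a_t=\ell_1n+o(n).\]

Write $x^{t-2}=U_{t-2}N$. Then $x^{t-1}=U_{t-1}M$, where $M=\rho(N)R$ and $R$ is the increasing negative word from \eqref{EqDef}. If $N$ is nonempty, then its maximum is a right-to-left maximum of $x^{t-2}$ and so belongs to $R$. It follows that $M$ is a block. Therefore
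\[y^t=U_t\,\rho(M)=A_1\cdots A_mZ,\]
where $A_1,\ldots,A_m$ are the blocks of $U_t$ and $Z=\rho(M)$ is a block of negative entries. The word $x^{t-1}$ has $m+1$ right-to-left maxima, so only $m+1$ of the absolute values $1,\ldots,n$ are missing from $y^t$.

At every time from $t$ on, each of $I_1,\ldots,I_m$ loses its smallest rank, and their leaders remain in increasing order. Hence $b_1\geq\cdots\geq b_m$ in the notation of Lemma~\ref{LemMerge}, and that lemma gives $f(t)=t+F_0(-a_t)$. It remains to prove that
\begin{equation}\label{EqUniform}
F_j(-hn)/n\to\Psi_j(h)\qquad\text{uniformly for }h\in[0,1]
\end{equation}
for each $j\in\{0,\ldots,m\}$.

For large $n$, the block $A_j$ consists of all entries of $x$ with site in $I_j$ that are at most $\max A_j$. By \eqref{EqCount}, we have $b_j(-hn)/n\to g_j(h)$ uniformly. Likewise, $A_j$ has $\frac{L_j}{2}(h+\min\{h,\ell_j\})n+o(n)$ entries of absolute value less than $hn$. All but $m+1$ of the remaining absolute values occur in $Z$. This proves \eqref{EqUniform} for $j=m$.

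Before the inductive step, we check that $F_j(c)\leq b_j(c)$ whenever $c\geq0$ and $j\geq 1$. For $j=m$, this holds because $F_m(c)=0$. If it holds for $j$, then only negative values of $c$ contribute to the infimum defining $\sigma_j$, so $\sigma_j\geq b_j(0)$. For $c\geq 0$, we then have $F_{j-1}(c)=b_j(c)$, which is at most $b_{j-1}(c)$ when $j\geq2$.

Now assume \eqref{EqUniform} for some $j\geq1$. If $0\leq h<h_j$, then $\Psi_j-g_j$ is bounded above by a negative constant on $[0,h]$. For large $n$, we thus have $F_j(c)\leq b_j(c)$ for all $c\geq-hn$, and so $\sigma_j\geq b_j(-hn)$. This shows that $\liminf\sigma_j/n\geq g_j(h_j)$. If $h_j<1$, then each $h\in(h_j,1]$ satisfies $F_j(-hn)>b_j(-hn)$ for large $n$, so $\sigma_j/n\to g_j(h_j)$. If $h_j=1$, then $\Psi_j\leq g_j(1)$ on $[0,1]$, so $(F_j(-hn)-\sigma_j)^+=o(n)$ uniformly. In either case,
\[\frac{(F_j(-hn)-\sigma_j)^+}{n}\to\big(\Psi_j(h)-g_j(h_j)\big)^+\]
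uniformly. By \eqref{EqRec}, this proves \eqref{EqUniform} for $j-1$.
\end{proof}

\begin{proposition}\label{PropLimit}
Almost surely, $\sd_B(x^{(n)})/n\to\Phi$.
\end{proposition}

\begin{proof}
The lower bound in Lemma~\ref{LemSandwich}, together with Proposition~\ref{PropFluid}, gives $\liminf\sd_B(x^{(n)})/n\geq\Phi$. For the other direction, fix $\varepsilon>0$. Choose admissible $\tau_1<\cdots<\tau_q$ so that the corresponding values of $\ell_1$ divide $[0,1]$ into intervals of length less than $\varepsilon$. Applying Lemma~\ref{LemSandwich} with $t_i=\lfloor\tau_in\rfloor$, we obtain
\[\limsup_{n\to\infty}\frac{\sd_B(x^{(n)})}{n}\leq\max\Big\{\Phi+\varepsilon,\ \frac{L_1}{2}+2\varepsilon\Big\}.\]
By \eqref{EqLower}, the right side is at most $\Phi+2\varepsilon$.
\end{proof}

\subsection{Comparison with Type $A$}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
The limit law is Proposition~\ref{PropLimit}, and the inequality $\Phi\geq L_1$ is \eqref{EqLower}.

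Suppose $L_1\geq1/2$, and let $\tau$ be admissible. By \eqref{EqRec}, we have $\Psi_1\leq\Psi_m+g_2+\cdots+g_m$. Evaluating at $\ell_1$ and using $\ell_j\leq\ell_1$, we find that
\[\Psi_1(\ell_1)\leq(1-L_1)\ell_1\leq L_1\ell_1=g_1(\ell_1).\]
Thus $h_1\geq\ell_1$, and so $\Psi_1(\ell_1)\leq g_1(h_1)$. It follows that $\tau+\Psi_0(\ell_1)=\tau+g_1(\ell_1)=L_1-\tau$. Hence $\Phi=L_1$.

For the last assertion, take any $\tau$ with $L_2<2\tau<L_1$. Then $m=1$ and $\Psi_1(\ell_1)=(1-L_1)\ell_1$. We have $\Psi_0\geq g_1\geq\Psi_1$ on $[0,h_1]$, and $\Psi_0\geq g_1+\Psi_1-g_1(h_1)\geq\Psi_1$ on $[h_1,1]$. Letting $\tau$ decrease to $L_2/2$ yields
\begin{equation}\label{EqGap}
\Phi\geq(1-L_1)\Big(1-\frac{L_2}{L_1}\Big).
\end{equation}
Given $b<1/2$, choose a positive $\lambda_1\in(b,1/2)$. For large $k$, choose $\lambda_2>\cdots>\lambda_{k+1}>0$ with sum $1-\lambda_1$ and $\lambda_2<2/k$. Since $1-\lambda_1>\lambda_1$, we can take $k$ so large that $\lambda_2<\lambda_1$ and $(1-\lambda_1)(1-\lambda_2/\lambda_1)>\lambda_1$. By Lemma~\ref{LemSupport} and \eqref{EqGap}, there is a positive probability that $\Phi>L_1>b$.
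\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
The variables $\sd_B(x^{(n)})/n$ are bounded by $2$, so Proposition~\ref{PropLimit} shows that $\kappa_B$ exists and equals $\mathbb E[\Phi]$. By \eqref{EqKappa},
\[\kappa_B-\kappa=\mathbb E[\Phi-L_1].\]
Theorem~\ref{Thm2} says that $\Phi-L_1$ is nonnegative and is positive with positive probability.
\end{proof}

\section{Future Directions}

\subsection{The Size of the Gap}
The difference $\kappa_B-\kappa$ comes entirely from the event $L_1<1/2$, and we expect it to be very small. Our proof gives no numerical estimate. A formula for the joint distribution of $L_1,L_2,\ldots$ would turn \eqref{EqKappa} and \eqref{EqPhi} into a method for computing both constants. Zhang's hook length formula \cite{ZhangTableaux} may be a useful starting point.

\subsection{Other Congruences}
The other linear Cambrian congruence on $B_n$ gives an operator that can change the signs of a long unsorted segment in a single step. Our analysis does not apply to it, and we do not know whether its average depth divided by $n$ converges. The same question can be asked for Cambrian congruences in type $D$.

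\end{document}
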